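# Order of the Even Mott Transition of Antiferromagnetic Spin-1 Bosons on the Square Lattice with the Quadratic Zeeman Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously, in the thermodynamic limit, the order of the ground-state transition at the edges of the even Mott lobes of antiferromagnetic spin-1 bosons on the square lattice. For $U_2\ll t\ll U_0$ the density jumps when the quadratic Zeeman energy $q$ is negative, zero, or positive and below any fixed multiple of $U_2$. We obtain the position and height of the jump with their exact leading coefficients. For $U_0=\infty$ the jump starts exactly on the Mott plateau, and the transition is continuous once $q$ exceeds a constant times $t$. The quadratic Zeeman effect therefore does change the order of the transition, but in this regime a weak or negative one does not.

## I. Introduction

Cold atoms in optical lattices realize the Bose-Hubbard model and its Mott transition [1]. For spin-1 atoms with antiferromagnetic interactions, the even Mott lobes are strengthened by on-site singlets [2]. Mean-field theory [3] and quantum Monte Carlo (QMC) simulations [4] indicate that the transition out of these lobes can be first order. Experiments on sodium suggest that the quadratic Zeeman effect (QZE) controls this order [5].

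De Forges de Parny and Rousseau [6] studied the QZE on square lattices of up to $12\times12$ sites at $U_2/U_0=0.036$. They found a first-order transition at the tip of the second lobe only for $-0.005\le q/U_0\le0.001$, and continuous edges at the other values of $q$ they simulated. The QZE has also been treated by dynamical mean-field theory in three dimensions [7]. In the two-component model, to which $q\to-\infty$ leads, QMC finds first-order edges and tricritical points [8]. The rigorous results known to us concern the total spin and the populations of the ground state [9]. We know of no proof of a first-order Mott transition in this model.

The purpose of this paper is to give such a proof, and to show that a strong QZE makes the transition continuous. The mechanism is familiar from the $t$-$J$ model [10,11]: mobile dopants favor a symmetric spin background [12], so they gather in a region where the singlets are broken. The usual energy comparison does not prove a jump, because it leaves open a dilute gas of large droplets or stripes. We exclude these by a Peierls argument in which one of the two phases is a dilute Bose liquid. We borrow box estimates from Ref. [13], coarse-grained contours from Ref. [14], and the ideas of Refs. [15,16] where indicated.

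Section II introduces the model and the methods. Section III states the results and identifies the local phases. Sections IV and V treat the first-order and continuous transitions, and Sec. VI concludes.

## II. Hamiltonian and Methods

### A. The model at the edge of an even lobe

On an $L\times L$ torus we consider

$$
\mathcal H=-t\sum_{\sigma,\langle rr'\rangle}(a^\dagger_{\sigma r}a_{\sigma r'}+{\rm h.c.})+\sum_r\Big[\tfrac{U_0}2n_r(n_r-1)+\tfrac{U_2}2({\bf S}_r^2-2n_r)-qn_{0r}-\mu n_r\Big],
$$

with $t,U_0,U_2>0$. We use the Cartesian modes $a_3=a_0$ and $a_\pm=\mp(a_1\mp ia_2)/\sqrt2$, and call their index the *color*. With $A=\sum_\alpha a_\alpha^2$, the spin term is

$$v^0_r=\tfrac{U_2}2\,[\,n_r(n_r-1)-A_r^\dagger A_r\,].$$

Put $q_+=\max(q,0)$ and $-qn_0=-q_+n_r+Z_r$. Then $Z_r\ge0$ is diagonal, and it vanishes when all atoms have the color $*$, where $*=3$ for $q\ge0$ and $*=1$ for $q<0$. Let $v_r=v_r^0+Z_r$.

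Fix an even filling $n\ge2$ and one edge of its lobe:

- Upper edge: $d_r=n_r-n$, $\tau=(n+1)t$, $\mu+q_+=U_0n-4\tau+\nu$.
- Lower edge: $d_r=n-n_r$, $\tau=nt$, $\mu+q_+=U_0(n-1)+4\tau-\nu$.

Let $-\Delta$ be the lowest eigenvalue of $v_r$ for $n$ atoms. Up to a constant, $\mathcal H$ equals

$$
H=\sum_bk_b+\sum_r\big[v_r+\Delta-\nu d_r+\tfrac{U_0}2d_r(d_r-1)\big],\tag{1}
$$

where $k_b$ is $\tau(d_r+d_{r'})$ plus the hopping term of the bond $b=rr'$. The limit $U_0=\infty$ restricts $d_r$ to $\{0,1\}$, and a site with $d_r=1$ carries a *dopant*. The doping $x(\nu)$ is minus the derivative of the concave thermodynamic limit of the ground-state energy per site. The density is $n\pm x$.

We have $\Delta=nU_2$ at $q=0$. For $n=2$,

$$\Delta=\tfrac12\Big(U_2+\sqrt{4q^2-4qU_2+9U_2^2}\Big)-|q|.$$

If $q\le\Lambda U_2$, then $\Delta/U_2$ lies between two positive constants depending on $n$ and $\Lambda$. For the lower bound, mix the all-$*$ state with one in which two atoms have color 2.

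### B. Positive states and Markov kernels

In the proofs we set $\tau=1$, and $U_0=\infty$ except in Sec. IV F. For a set $X$ of sites, $H_X$, $K_X$ and $M_X$ are the Hamiltonian, the sum of the $k_b$, and the dopant number inside $X$.

List the atoms of a bond, first those of $r$ and then those of $r'$. The components of a state with the bond's only dopant at $r$ or at $r'$ become tensors $\psi_r,\psi_{r'}$ in one space, and

$$\langle k_b\rangle=\|\psi_r-\psi_{r'}\|^2+2\langle d_rd_{r'}\rangle .\tag{2}$$

Thus $k_b\ge0$.

In the color occupation basis, all off-diagonal elements of $H$ are nonpositive. Lower bounds on such operators need only be checked on vectors $\sqrt p$, with $p$ a probability law on configurations. The overlap $\sum\sqrt{\lambda\lambda'}$ of two measures is concave and does not decrease under a common Markov kernel. Hence each local energy is convex in $p$. It is not raised by a kernel that neither reads nor changes its sites.

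We use two such kernels.

*Recoloring.* Each atom at $r$ receives the color $*$ with probability $\sin^2\theta_r$. This does not raise $Z$. In Eq. (2) only the hopping atom sees different probabilities, which costs a factor $\cos(\theta_r-\theta_{r'})$ in the overlap. So $\langle k_b\rangle$ rises by at most

$$\tfrac12(\theta_r-\theta_{r'})^2\langle d_r+d_{r'}\rangle.\tag{3}$$

*Thinning.* Call a site *clean* if its atoms surely have color $*$. For a bond with clean ends,

$$\langle k_b\rangle=\sum_\zeta\Big(\sqrt{\lambda_r(\zeta)}-\sqrt{\lambda_{r'}(\zeta)}\Big)^2,\tag{4}$$

where $\lambda_r(\zeta)$ is the probability of the configuration $\zeta$ with one dopant added at $r$. Where all relevant sites are clean, we may keep each dopant with probability $\cos^2\theta_r$. By Eq. (4), the cost is again at most (3).

## III. Phase Diagram at Strong Coupling

### A. Order of the transition

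Define

$$\kappa=\frac{8\pi\tau}{\ln(\tau/\Delta)},\qquad x_*=\sqrt{\Delta/\kappa},\qquad\nu_*=2\sqrt{\kappa\Delta}.$$

**Theorem 1.** Fix $n$, an edge, and $\Lambda>0$. Let $q\le\Lambda U_2$, and let $o(1)$ refer to $U_2/\tau\to0$, uniformly in $q$. For all sufficiently small $U_2/\tau$ the following hold.

(a) If $U_0=\infty$, there is $\nu_c=(1+o(1))\nu_*$ such that $x(\nu)=0$ for $\nu<\nu_c$, and $x(\nu_c+0)=(1+o(1))x_*$.

(b) Given $x_0>0$, for every sufficiently large finite $U_0$ there is $\nu_c=(1+o(1))\nu_*$ such that $|x(\nu_c-0)|\le x_0$ and $x(\nu_c+0)=(1+o(1))x_*$.

The discontinuity is exact at fixed parameters. Only its position and height are given asymptotically.

**Theorem 2.** Let $U_0=\infty$ and $U_2\le\tau$. There is a constant $C_n$ such that, for $q\ge C_n\tau$, the doping leaves zero continuously at both edges.

### B. Energy of a block

Let $\xi$ be a power of two with $1\le\kappa x_*\xi^2<4$. Our energy unit is $E=\Delta\xi^2$, which is comparable to $x_*$. Put $y_X=M_X/(x_*|X|)$. All length ratios below are dyadic. Constants $c,C$ may depend on $n$ and $\Lambda$, but not on $L$ or $U_2$.

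**Lemma 1.** Let $W(y)=\min\{y,(y-1)^2\}$. Fix $\eta>0$, then $\delta$ small enough. For small $U_2$, a rectangle $B$ with sides $\delta\xi$ or $2\delta\xi$ satisfies, at $\nu=\nu_*$,

$$H_B\ge\Delta|B|\,[\,W(y_B)-\eta y_B\,].$$

*Proof.* Put $w=\delta\xi$, and divide $B$ into *cells* of $k\times k$ sites. Let $Q_c$ project on the states in which the cell $c$ has no dopant and its atoms are not in a totally symmetric spin state. Let $\bar Q_B$ be the average of the $Q_c$.

*Polarization.* We claim that

$$x_*y_B\bar Q_B\le C_kK_B.\tag{5}$$

Choose a site $s\in B\setminus c$ next to a corner of $c$, and order $c\cup\{s\}$ along a path. Consider a zero mode of $K_{c\cup\{s\}}$ with one dopant. By Eq. (2), it has the same spin tensor for every position of the dopant. Since $n\ge2$, any two consecutive atoms share a site for some position, so this tensor is totally symmetric. Finite dimensionality gives $Q_cd_s\le C_kK_{c\cup\{s\}}$.

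For $r\notin c$, join $r$ to $s$ by an L-shaped path diverted around $c$. Exchanging the occupations of $r$ and $s$ takes $O(w)$ exchanges along this path. Apply Eq. (2) and the Cauchy-Schwarz inequality to the norms of $Q_c\Psi$ at fixed dopant positions. This gives

$$\langle Q_cd_r\rangle\le2\langle Q_cd_s\rangle+Cw\sum_{b\in{\rm path}}\langle k_b\rangle .$$

Each bond lies on $O(w^3)$ paths. Summing over $r$ and $c$ proves (5).

*On-site energy.* In a symmetric state of $N$ spins, ${\bf S}_{\rm tot}^2\ge0$ gives $\langle{\bf s}_1\cdot{\bf s}_2\rangle\ge-2/(N-1)$. So in a cell without dopants,

$$\langle v^0_r\rangle\ge-C\Delta\big(k^{-2}+\langle Q_c\rangle^{1/2}\big).\tag{6}$$

For large $k$, the operator $\sum_B(v_r+\Delta)/(\Delta|B|)$ is therefore at least $1-\eta-C_\eta\bar Q_B-o(1)y_B$. It is also at least $-o(1)y_B$. Combine these bounds, giving the first one the weight $\min(1,3y_B)$. Since $\Delta|B|\le C\delta^2x_*$, Eq. (5) gives, for small $\delta$,

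$$\eta K_B+\sum_B(v_r+\Delta)\ge\Delta|B|\,[\min(1,3y_B)-4\eta y_B].\tag{7}$$

*Repulsion.* By Eq. (2), $K_B$ is bounded below by the energy of spinless hard-core bosons. Take a fixed number $N$ of them in a free box of side $l\to\infty$. If their energy is $O(1/(l^2\ln l))$, the gap $c/l^2$ forces the wave function $\psi$ to be constant up to $o(1)$ in norm.

Fix particles $2,\dots,N$ at distances of order $l$ from each other and from the boundary. The function $\psi$ vanishes when particle 1 meets any of them. Its mean $\bar\psi$ over the position of particle 1 thus obeys

$$(N-1)^2\bar\psi^2\le\|\nabla_1\psi\|^2\sum_{i,j\ge2}\mathcal G(r_i,r_j).$$

Here $\mathcal G(r_i,r_j)=\delta_{ij}\ln l/2\pi+O(1)$ is the Neumann Green function. The excluded positions carry arbitrarily small weight. So the energy is at least $(2\pi-o(1))N(N-1)/(l^2\ln l)$.

Choose $x_*l^2\in[1/\eta,4/\eta)$. Then $l\ll w$ and $2\pi/\ln l=(1+o(1))\kappa$. Use the bound up to $N\simeq16x_*l^2$, and superadditivity in $N$ beyond. Each box then has energy at least $\Delta l^2[\Phi(y)-2\eta y]$, where $\Phi=y^2$ for $y\le4$ and $\Phi=8y-16$ otherwise. By convexity,

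$$K_B\ge\Delta|B|\,[\min(y_B^2,4y_B)-2\eta y_B].$$

Add $1-\eta$ times this to (7), subtract $\nu_*M_B=2\Delta|B|y_B$, and rename $\eta$. ∎

For a matching upper bound, give all atoms the color $*$. Lieb and Yngvason [13] prove that hard disks of fixed diameter, with kinetic energy $-\nabla^2$, have energy density $4\pi x^2(1+o(1))/|\ln x|$ as $x\to0$.

Sample their periodic wave function, for diameter 2, on the lattice, with an independent uniform shift for each particle. The sample vanishes at coincidences. Averaging over the shifts preserves the squared norm and does not raise the kinetic energy. The unrestricted ground state is bosonic, so for large $L$,

$$L^{-2}\inf{\rm spec}\,H\le2\Delta-\nu x_*+o(\Delta).\tag{8}$$

### C. The two local phases

A diagonal argument in Lemma 1 gives $\hat\nu=(1-o(1))\nu_*\le\nu_*$ at which $H_B\ge0$ on blocks of some side $o(\xi)$. Define the *excess energy* $e_X=H_X(\hat\nu)/E$. It is nonnegative and superadditive on all the sets used below.

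Divide the torus into *tiles* $T$ of side $\xi$. For a union $X$ of tiles, $\#X$ is their number and $\partial X$ is the set of those that touch the complement. Touching includes corners. Lemma 1, together with $e_T\ge0$, gives

$$y_T+K_T/E\le C(1+e_T),\qquad(y_T-C)_+\le Ce_T.\tag{9}$$

Given a small $\eta$, take blocks of side at most $\eta\xi$ for which Lemma 1 holds with tolerance $\eta^2/10$. Call a rectangle $Y$ of tiles *liquid* if all its blocks have $|y-1|\le\eta$, *empty* if all have $y\le\eta$, and *mixed* otherwise.

A mixed $Y$ contains a block, or a pair of adjacent blocks, whose $y$ stays away from both 0 and 1. Since $e_B\ge0$ commutes with $y_B$, Lemma 1 yields

$$1[Y\text{ mixed}]+1[Y\text{ empty}]\sum_{T\subset Y}y_T\le C_{\eta,Y}\,e_Y.\tag{10}$$

We also need a smooth density

$$\tilde y_T=(x_*\xi^2)^{-1}\sum_{r\in T}f_rd_r,\qquad f_r=4\sin^2(\pi r_1/\xi)\sin^2(\pi r_2/\xi).$$

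It is within $C\eta$ of 1 on a liquid tile, and of 0 on an empty one. The *sign* of $T$ is $+$ if $\tilde y_T\ge1/2$, and $-$ otherwise.

Let $\chi_T^+$ fall linearly from 1 to 0 as $\tilde y_T$ goes from $1/3$ to $1/2$. Let $\chi^-_T$ rise linearly from 0 to 1 as $\tilde y_T$ goes from $1/2$ to $2/3$. Both are constant elsewhere. Checking the liquid, empty and mixed cases with (9) and (10), we get

$$
\begin{aligned}
1[T\text{ not liquid}]&\le\chi_T^++C_\eta e_T, & y_T&\le C(\chi_T^-+e_T),\\
\chi_T^+&\le1-y_T+\eta+C_\eta e_T, & 1-\chi_T^+-\chi_{T'}^-&\le Ce_{T\cup T'},
\end{aligned}\tag{11}
$$

where $T$ and $T'$ share a side.

## IV. First-Order Transition

Let $\nu_L$ be the largest $\nu$ for which $H\ge0$. By (8) and $e\ge0$, we have $\hat\nu\le\nu_L\le(1+o(1))\nu_*$. From now on $\nu=\nu_L$, so that

$$H_X/E=e_X-o(1)\sum_{T\subset X}y_T\ge\tfrac12e_X-o(1)\#X.\tag{12}$$

There is a nonnegative, translation-invariant zero mode $\Psi$ with a definite doping $\bar yx_*>0$. We will show that $\bar y$ is not appreciably below 1.

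### A. Cutting

**Lemma 2.** For every union $X$ of tiles and every fixed $\delta\le1/4$,

$$H_X/E\ge-C\sum_{T\in\partial X}(\delta+\delta^{-2}y_T),\tag{13}$$

$$e_X\le C(H/E+\#\partial X)+o(1)\#X.\tag{14}$$

*Proof.* Take a law on $X$, and put $w=\delta\xi$. Recolor it completely within distance $2w$ of $X^c$, with an angle that falls linearly to zero at distance $3w$. Then thin the dopants over a width $w$, so that none is next to $X^c$.

By (3), the kinetic cost is at most $CE\delta^{-2}y_T$ per boundary tile. The on-site cost is at most $CE(\delta+y_T)$. Fill $X^c$ with on-site ground states and use $H\ge0$. This proves (13).

Let $X_j$ consist of the tiles within distance $j$ of $X$, and put $g_j=\langle e_{X_j}\rangle$ in any state. Apply (12) to $X_j$, and (13) and (9) to its complement:

$$g_j\le2\langle H\rangle/E+o(1)\#X_j+C(j+1)^2\#\partial X+C(g_{j+1}-g_j).$$

Thus $g_j$ is at most $\frac C{C+1}g_{j+1}$ plus the other terms. Iteration gives (14). ∎

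### B. Splicing two liquids

The cost in (13) is too large inside the liquid, where it is comparable to the surface tension. The next lemma shows that a cut through the liquid is almost free.

**Lemma 3.** For every $\varepsilon>0$ there are $\ell$, $C_\varepsilon$ and $\beta_0$ with the following property. Let $V$ be a union of tiles, $V^\circ=V\setminus\partial V$, and $\mathcal N$ the set of tiles within distance $\ell$ of $\partial V$. Suppose that $\#\partial V\le s$, $\#\mathcal N\le\ell s$, and $\beta:=C_\varepsilon s/\#V^\circ\le\beta_0$. Then, for small $U_2$,

$$H_V/E\ge-\varepsilon s-C_\varepsilon\Big(e_{\mathcal N\cap V}+\sum_{T\subset\mathcal N\cap V}\chi_T^+\Big)-\beta\sum_{T\subset V^\circ}(1-y_T).\tag{15}$$

*Proof.* Let $p_1$ be any law on $V$. Let $p_2$ be a translation-invariant ground-state law of

$$H'=H+\beta E\sum_T(1-y_T).$$

Write $h\ge0$ for its value of $H/E$ per tile, and $y_2$ for its mean $y$. Comparison with the Mott state gives $h\le\beta y_2$. By (9) and (12), $y_2\le C$ and

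$$\langle e_X\rangle_2\le C(\beta+o(1))\#X .\tag{16}$$

We construct a law $p$ whose dopants are distributed as in $p_1$ on $V^\circ$ and as in $p_2$ on $V^c$, such that

$$\langle H\rangle_p\le\langle H_V\rangle_1+\langle H_{(V^\circ)^c}\rangle_2+E\Big[\frac{\varepsilon s}2+C'\sum_{j=1,2}\Big\langle e_{\mathcal N}+\sum_{T\subset\mathcal N}\chi_T^+\Big\rangle_j\Big].\tag{17}$$

Here $C'$ depends only on $\varepsilon$, and for $j=1$ the set $\mathcal N$ is restricted to $V$.

*Step 1: aligning the spins.* Recolor both laws completely on $\partial V$, with an angle that falls linearly to zero over $\ell$ tiles. By (3) and (9), the kinetic cost is at most $CE(s/\ell+\langle e_{\mathcal N}\rangle)$. We take $\ell\gg1/\varepsilon$, and then $\eta\ll\varepsilon/\ell$.

Where the recoloring probability is at most $\eta$, convexity shows that $\langle v_r^0\rangle$ rises by at most $C\eta\Delta$.

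Now consider a dopant-free cell of $N=nk^2$ atoms in which this probability is at least $\eta/2$. Symmetrize the output law over these atoms. This moves its square root by at most $(2\langle Q_c\rangle)^{1/2}$ in norm. In the symmetrized state,

$$\langle v_r^0\rangle=\tfrac{U_2}2n(n-1)\Big[1-\frac{\langle A^\dagger A\rangle}{N(N-1)}\Big],$$

$$\langle A^\dagger A\rangle\ge\sum_{\alpha,\alpha',{\bf m}}m_\alpha m_{\alpha'}\sqrt{P({\bf m}+2{\bf e}_\alpha)P({\bf m}+2{\bf e}_{\alpha'})},$$

where $P$ is the law of the color counts and the sum also runs over the outside configuration.

By concavity we may condition on the input and on the random choices outside the cell. The counts of the two colors other than $*$ are then independent sums of Bernoulli variables. Colors with mean below $\sqrt N$ are negligible. Otherwise such a count has variance at least $\eta\sqrt N/2$, and a shift by 2 changes its law by an amount that vanishes as $k\to\infty$. Hence $\langle A^\dagger A\rangle/N^2\to1$.

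Together with (6) for the input, this bounds the rise per site, for large $k$, by

$$C\Delta\big[\eta+\langle Q_c\rangle_{\rm in}^{1/2}+\langle Q_c\rangle_{\rm out}^{1/2}+\mathbb P(c\text{ contains a dopant})\big].$$

The last term averages to $o(1)\langle y_T\rangle$. To bound the others, apply (5) on the blocks that define liquid tiles with a tolerance $\eta'$. By (3), (9) and (11), in both input and output,

$$\langle\bar Q_T\rangle\le C_k\eta'^2+C_{k,\eta'}\langle e_T+\chi_T^+\rangle_{\rm in}.$$

Use $\sqrt a\le\eta+a/\eta$ and take $\eta'$ small. The cost of Step 1 then has the form allowed in (17).

*Step 2: mixing the dopants.* We superpose two samples so that opposite density gradients cancel, as in Stam's inequality. The hard core is restored by a nearest-neighbor factor of Dyson's type [15].

Take $\delta\le1/16$ with $\delta\ll\varepsilon$, and put $w=\delta\xi$. Number the layers of $w$-blocks in $V$ from the outside. Every block of layer 3 touches a block $B_1$ of layer 2 and a block $B_2$ of layer 4. Let $\theta_r$ fall linearly across layer 3, from $\pi/2$ outside to 0 inside. Put

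$$\omega(r)=\frac\pi2\min\Big\{1,\frac{\ln(1+|r|)}{\ln(1+x_*^{-1/4})}\Big\},\qquad\text{so that}\quad\sum|\nabla\omega|^2\le C\kappa .$$

Draw independent samples from the two recolored laws, and combine them as follows:

- A dopant of sample 1 at $r$ is kept with probability $\cos^2\theta_r$.
- A dopant of sample 2 at $r$ is kept with probability $F_r^2\sin^2\theta_r$, where $F_r=\min_{r'}\sin\omega(r-r')$ over the kept dopants $r'$ of sample 1.

No site is doubly occupied. The output $p$ equals sample 2 up to layer 1, and sample 1 from layer 5 inward. The terms of $H$ within these two regions do not increase. By (12), the discarded parts have energy at least $-o(1)E\sum_{\partial V}\langle y_T\rangle$. The clean sites of layers 2 to 4 cost at most $C\delta Es$. It remains to bound the bonds that meet these layers.

In Eq. (4), the output has

$$\lambda_r=\cos^2\theta_r\,(u^1_r)^2+\sin^2\theta_r\,(u^2_r)^2.$$

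Here $(u^1_r(\zeta))^2$ is the probability that sample 1 has a dopant at $r$ and that, with this dopant declared kept, the rest of the output is $\zeta$. We define $(u_r^2)^2$ in the same way for sample 2, with the extra weight $F_r^2$. Differentiating the square root gives, pointwise in $\zeta$,

$$|\nabla\sqrt\lambda|\le|\nabla u^1|+|\nabla u^2|+|\nabla\theta|\,|u^1-u^2|.\tag{18}$$

Each $(u_r^j)^2$ is the image of the measure $\lambda_r$ of sample $j$ under a kernel that depends on $r$ only through $\omega$. Sample 2 is independent of sample 1 and has uniform density at most $Cx_*$. The overlap estimate used for (3) therefore gives

$$\sum_b\|\nabla u^j\|^2\le2\langle K\rangle_j+C\kappa x_*\langle M\rangle_1,\tag{19}$$

with $K$ and $M$ restricted to layers 1 to 5.

The key point is that the dopants of sample $j$ in $B_j$ are always discarded. If we ignore $F$, the average of $(u^j_r(\zeta))^2$ over $r\in B_j$ is exactly

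$$x_*\,\mathbb E\big[y_{B_j};\ \text{output}=\zeta\big],$$

with $y_{B_j}$ taken in sample $j$. The square root of this function lies within squared distance $x_*\langle(\sqrt{y_{B_j}}-1)^2\rangle_j$ of $\sqrt{x_*p}$, which is the same vector for both $j$.

The factor $F$ matters only if dopants of the two samples are within distance $x_*^{-1/4}$. It changes the average by $O(x_*^{3/2})$ times the local $\langle y\rangle_1$ in $\ell^1$ norm. The Poincaré inequality on the surrounding $3\times3$ blocks now bounds

$$w^{-2}\sum_{r\in\text{layer }3}\|u^1_r-u^2_r\|^2$$

by a constant times (19), plus $Cx_*\sum_{j,B}\langle(\sqrt{y_B}-1)^2\rangle_j$ and an error $o(E)\sum_{\partial V}\langle y_T\rangle_1$.

In these layers $K\le Ee_{\mathcal N}+C\nu M$. By (18), the remaining bonds thus cost at most

$$CE\sum_j\Big\langle e_{\mathcal N}+o(1)\sum_{\partial V}y_T+\sum_{B\subset\text{layers 1–5}}\big[\delta^2+(\sqrt{y_B}-1)^2\big]\Big\rangle_j .$$

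There are $O(1/\delta)$ such blocks per tile. Equations (9) and (11), with tolerance $\delta^2$, give

$$\sum_{B\subset T}(\sqrt{y_B}-1)^2\le\delta^2+C_\delta(e_T+\chi_T^+).$$

This proves (17).

*Step 3: comparison.* Use $\langle H'\rangle_p\ge\langle H'\rangle_2$ in (17). Since $k_b\ge0$, we have $\langle H_X\rangle_2\le Eh\#X$ for every $X$. It follows that

$$\langle H_V\rangle_1/E+\beta\sum_{V^\circ}\langle1-y_T\rangle_1\ge\beta(1-y_2)\#V^\circ-C\beta s-[\,\cdots],$$

where $[\,\cdots]$ is the bracket in (17). By (11) and (16), its $j=2$ part is at most

$$C'\ell s\,\big[\,1-y_2+\eta+C_\eta(\beta+o(1))\,\big].$$

With $C_\varepsilon=C'\ell$, the terms in $1-y_2$ cancel. Taking $\eta$ and then $\beta_0$ small gives (15). ∎

### C. Contours

Group the tiles into *districts* of $J\times J$ tiles, with $J$ large and $L$ a multiple of $J\xi$. We use the following terms.

- A *wall tile* shares a side with a tile of opposite sign.
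- A district is *rough* if it contains at least $J/100$ wall tiles.
- A district is *bad* if it is rough or touches a rough district, and *good* otherwise.
- *Clusters* are the components of the bad districts under touching.

In the $3\times3$ districts around a good district, all but $9J/100$ rows and all but $9J/100$ columns of tiles have constant sign. These rows and columns cross, so they share one sign, which we assign to the district. Touching good districts have the same sign. The function

$$\psi_D=\Big(2J^{-2}\sum_{T\subset D}\chi_T^+-1\Big)_+$$

vanishes on good $+$ districts.

We use Kesten's theorem that the exterior boundary of a finite cluster is connected [17]. A cluster whose diameter is less than half the side of the torus therefore has an exterior sign. Call it *inner* if this sign is $+$. Its *hull* is the cluster together with what it encloses. Diameter means the side of the smallest enclosing square.

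Fix a small $\phi>0$, and suppose that the district at the origin is good $+$. Let $\mathcal U$ be its component among the districts that are not good $-$, and let $m$ be the number of good districts in $\mathcal U$. Let $R$ be the least integer such that $\mathcal U$ contains more than $\phi m/(2R^4)$ clusters of diameter at least $R$.

A cluster of diameter $r$ that is not inner either encloses $\mathcal U$ or spans half the torus. In both cases $m\le4r^2$, so $R\le r$. All clusters of $\mathcal U$ with diameter below $R$ are thus inner. Their hulls cover at most

$$\sum_rr^2\,\frac{\phi m}{2r^4}\le\phi m$$

districts. If no $R$ exists, $\mathcal U$ and these hulls have no boundary. Then all but a fraction $\phi$ of the torus is good $+$. We call this the *full* event.

Otherwise, let $\mathcal V$ be the good districts of $\mathcal U$ together with these hulls. Let $\Gamma$ be the remaining clusters of $\mathcal U$, and let $\mathcal O$ be the rest of the torus. The sets $\mathcal V$ and $\mathcal O$ do not touch. Their districts that touch $\Gamma$ are good $+$ and good $-$, respectively.

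A *contour* is this partition together with the signs of all tiles in the region $X$ within three districts of $\Gamma$. Its size is the number $\gamma$ of districts in $\Gamma$.

There are at most $C_{J,\phi}^\gamma$ contours of size $\gamma$. Indeed, $R\le\gamma$, and $\mathcal V\cup\Gamma$ is connected and has at most $5R^4\gamma/\phi$ districts. Cover the torus by boxes of about $R^2\times R^2$ districts. A box that meets this set either lies inside it or meets $\Gamma$. These boxes thus form a connected set of $O(\gamma/\phi)$ boxes at the origin, for which there are exponentially many choices.

Inside them we choose at most $\gamma/R$ cluster roots, in at most $(CR^5/\phi)^{\gamma/R}\le C_\phi^\gamma$ ways. The cluster shapes, the assignment of complementary components, and the signs each have exponentially many choices.

### D. Surface tension

For a given contour and a tile $T\subset X$, let $\chi_T$ be $\chi_T^\pm$ according to the recorded sign.

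**Lemma 4.** There are $J,c_1,C_2,C_3$, independent of $\phi$, such that for small $U_2$ every contour satisfies

$$2H/E\ge G:=c_1J\gamma-C_2\sum_{T\subset X}\chi_T-C_3\frac{J\gamma}{|\mathcal V|}\sum_{D\in\mathcal V}\psi_D .\tag{20}$$

The last term is omitted unless $\gamma/|\mathcal V|$ is below a fixed small constant.

*Proof.* Enlarge each district of $\mathcal V\cup\mathcal O$ that touches $\Gamma$ by a margin of fewer than $J/3$ tiles. Choose the margin uniformly among those for which the boundary ring lies on rows and columns of constant sign. There are at least $J/7$ such margins.

We obtain disjoint sets $V$ and $O$, whose boundaries have signs $+$ and $-$. Let $Y$ be the remainder. Then $H\ge H_V+H_O+H_Y$, and we average this over the margins.

*The interface.* The set $\Gamma$ contains at least $\gamma/9$ rough districts. So $Y$ contains at least $cJ\gamma$ disjoint pairs of adjacent tiles of opposite signs. By (11) and (12),

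$$H_Y/E\ge cJ\gamma-C\sum\chi_T-o(1)\gamma,$$

with $c$ independent of $J$.

*The two cuts.* Apply (13) and (11) to $O$, with $\delta\simeq\varepsilon$. Apply (15) to $V$, with $s=CJ\gamma$. Apart from the $\beta$ term, the losses are $C\varepsilon J\gamma$, $C_\varepsilon\sum\chi_T$, and $C_\varepsilon$ times the following two quantities.

The first is the excess energy within distance $\ell$ of the rings. Any tile or bond is that close with probability $O(\ell/J)$. The average is thus at most $C\ell e_X/J$, which by (14) is at most $C\ell(H/(JE)+\gamma)$.

The second is the number of tiles of recorded sign $-$ within distance $\ell$ of the rings of $V$. Each lies within $\ell$ of a wall tile that is itself within $\ell$ of a ring. A good district has $O(J)$ wall tiles around it, so the average number is $O(\ell^3\gamma)$.

We fix $\varepsilon$ small and then $J$ large. These losses are then small fractions of $cJ\gamma$ and $H/E$.

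*The $\beta$ term.* We have $\beta\le\bar\beta:=CC_\varepsilon\gamma/(J|\mathcal V|)$. By (10),

$$\sum_{V^\circ}(1-y_T)\le J^2\sum_{D\in\mathcal V}(\psi_D+\eta)+C_{\eta,J}\,e_{\mathcal V}+CJ^2\gamma.\tag{21}$$

Multiply by $\bar\beta$, and bound $e_{\mathcal V}$ by (14). The terms $\psi_D$ give the last term of (20). The rest is again a small fraction of $cJ\gamma+H/E$, provided that $\eta$ is small and $\bar\beta$ is below a suitable constant $\beta_1\le\beta_0$.

If $\bar\beta>\beta_1$, then $\#V=O(\gamma)$. In that case we use (12) in place of Lemma 3, and get $H_V/E\ge-o(1)\gamma$. ∎

### E. The density jump

Suppose that $\bar y\le1-\eta_1$ for a fixed small $\eta_1>0$. Take $\phi\le\min\{c_1/(2C_3),\eta_1/4\}$, and put $g=c_1J\gamma/4$. When a contour occurs, all its $\chi_T$ vanish and the mean of $\psi_D$ over $\mathcal V$ is at most $\phi$. Hence $G\ge2g$.

We bound the probability of this event in the law $\Psi^2$ by an estimate of Agmon type. Related estimates have recently been used for the Hubbard model [16].

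One hop changes $\tilde y_T$ by $o(1)$, so it changes $\chi_T^\pm$ only if $\tilde y_T\le1$. Since $|\nabla f|^2\le C(f\xi^{-2}+\xi^{-4})$, the squared changes of $\chi^\pm_T$, summed over all possible hops, are $O(\kappa^2E)$. The squared Lipschitz constants of $G$ in the variables $\chi_T^\pm$ sum to $O(\gamma)$. In every configuration, therefore, each $|G'-G|$ is $o(1)$ and

$$\sum_{\rm hops}(G'-G)^2\le o(1)E\gamma.$$

For a large fixed $a$, let $F=(e^{aG/2}-e^{ag/2})_+$. Since $H\Psi=0$, Lemma 4 gives

$$
\frac g2\langle F^2\rangle\le\frac{\langle F\Psi,HF\Psi\rangle}E\le\frac1E\Big\langle\sum_{\rm hops}(F'-F)^2\Big\rangle\le o(1)\gamma\big[\langle F^2\rangle+e^{ag}\,\mathbb P(G>0)\big].\tag{22}
$$

Thus $\mathbb P(G\ge2g)\le4e^{-ag}\,\mathbb P(G>0)$.

We may increase $C_2$ so that $G>0$ forces $\tilde y_T>1/3$ on at least $cJ\gamma$ tiles of $X$. Markov's inequality then gives $\mathbb P(G>0)\le CJ\bar y$. For large $a$, the sum over all contours is at most $\bar y/8$.

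By (12) and translation invariance, $\langle e_Y\rangle=o(1)\bar y$ for every fixed rectangle $Y$. In the full event, $1-\bar y$ is at most $\phi+\eta$ plus the fraction of mixed districts. With $\eta\le\eta_1/4$, this fraction is at least $\eta_1/2$. By (10), the full event has probability $o(1)\bar y$.

Finally, let $Y$ be the $5\times5$ districts around the origin, and let $T$ be a central tile. By (9) and (10),

$$y_T\le2\cdot1[\text{the central district is good }+]+C_Je_Y .$$

Taking expectations gives $\bar y\le(1/4+o(1))\bar y$. This contradicts $\bar y>0$, so $\bar y>1-\eta_1$.

The doping is monotone in $\nu$. In finite volume it is therefore zero below $\nu_L$ and above $(1-\eta_1)x_*$ beyond $\nu_L$. Take a subsequence with $\nu_L\to\nu_c$. By concavity, the same statements hold in the thermodynamic limit.

For the upper bound, $W$ has a convex minorant that is positive for $y>1$ and grows linearly. The ground-state energy is nonpositive. Lemma 1 and Jensen's inequality then give $x(\nu_c+0)\le(1+o(1))x_*$. This proves Theorem 1(a). ∎

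### F. Finite $U_0$

Fix $U_2$ and $q$ as above. We may assume that $x_0$ is as small as we wish. Below, $\varsigma$ denotes quantities that vanish as $U_0\to\infty$, and constants may depend on the fixed parameters.

*Local bounds.* Call a site *high* if $d_r\notin\{0,1\}$, and put $N_r=(n_r+1)^21[r\text{ high}]$. Dopants still mean $d_r=1$. Let $\Pi_b$ project on states with neither end of $b$ high. The Cauchy-Schwarz inequality gives

$$\pm(k_b-\Pi_bk_b\Pi_b)\le U_0^{-1/2}+CU_0^{1/2}(N_r+N_{r'}).\tag{23}$$

Move $U_0^{-1/2}$, and $U_0d(d-1)/16$ for each end, from the site terms into each bond term. The new bond term is at least $\Pi_bk_b\Pi_b+cU_0(N_r+N_{r'})$.

With this lower bound high sites are immobile, and any block containing one has energy of order $U_0$. We add $\varsigma\#X$ to $e_X$ and count a region with a high site as mixed. Section III C then holds unchanged, and also

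$$\sum_{r\in X}N_r\le Ce_X/U_0.\tag{24}$$

*The transition point.* Let $\nu_L$ be the largest $\nu$ with a ground state $\Psi_0$ of doping at most $x_0$. At $\nu_L$ there is also a ground state $\Psi$ of doping above $x_0$. Take both nonnegative and translation invariant.

Equation (8) and $e\ge0$ give $\nu_L=(1+o(1))\nu_*$. In both states the excess energy per tile is at most $o(1)\langle y\rangle+\varsigma$. Shift $H$ to have ground-state energy zero, which adds at most $Cx_0+\varsigma$ per site.

*Cutting and splicing.* Before each construction, reset the high sites to $n$ atoms of color $*$, in a region slightly wider than the recolored one. By convexity, (23) and (24), this costs $\varsigma(1+\langle e_T\rangle)$ per tile involved.

In Lemma 2, fill $X^c$ with the marginal of $\Psi_0^2$. Its energy is nonpositive by translation invariance, and each cut bond costs at most $Cx_0+\varsigma$. In Lemma 3, use $\Psi_0$ in place of the Mott state. These errors are absorbed by the existing boundary terms, so (14) and Lemma 4 hold as before.

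*The probability estimate.* Hops involving high sites add a term to (22). Put $\tilde F=F+e^{ag/2}$. By (23), (24) and (14), this term is at most

$$\varsigma\big[\langle\tilde F\Psi,H\tilde F\Psi\rangle/E+\gamma\langle\tilde F^2\rangle\big].$$

The first expectation equals $\langle F\Psi,HF\Psi\rangle$, and is absorbed. Each contour thus has probability at most $Ce^{-ag}(J\bar y+\varsigma)$.

The dopant number differs from the conserved $\sum d_r$ by at most $\sum N_r$. This adds $\varsigma$ to the probability of the full event. If $\bar y\le1-\eta_1$, we now get $\bar y\le\bar y/2+\varsigma$, which contradicts $\bar yx_*>x_0$ for large $U_0$.

The passage to the limit and the upper bound are unchanged. Equation (24) also shows that the doping of $\Psi_0$ is at least $-\varsigma$. This proves Theorem 1(b). ∎

## V. Continuous Transition at Large QZE

We return to $U_0=\infty$. For large $q$, the operator $v_r$ has one ground state for each $d_r$, within $O(1/q)$ of the all-$*$ state. Let $I_r$ project on the other, *excited*, states. Put $I=\sum_rI_r$ and $P_X=\prod_{r\in X}(1-I_r)$. Then

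$$H=H_0+K-(\nu-\Delta')M,$$

where $\Delta'$ is a constant, and $H_0\ge qI/2$ is an on-site operator that vanishes on unexcited states.

Let $k^0_b$ be the spinless hard-core bond term acting on unexcited sites, and let $K^0=\sum_b k_b^0$. We have $P_bk_bP_b=k_b^0+O(1/q)$.

### A. Dressing the dopants

With one dopant, the unexcited band of $H_0+sK$ is separated from the rest by more than $q/4$ for $0\le s\le1$. Proposition 2.4 of Ref. [18] states that its spectral projection is transported by the unitary $U(s)$ with

$$-iU'=DU,\qquad D=\int d\sigma\,w(\sigma)\int_0^\sigma K(u)\,du .$$

Here $K(u)$ evolves under $H_0+sK$. The filter $w$ is real and even, has integral 1 and Fourier support in $[-q/4,q/4]$, and decays faster than any power of $q\sigma$.

We use this $U$ in all sectors. Differentiation gives

$$U(1)^\dagger(H_0+K)U(1)=H_0+\sum_b\int_0^1ds\int d\sigma\,w(\sigma)\,U(s)^\dagger k_b(\sigma)U(s).$$

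Carry out the same construction in balls $X$ of increasing radius $\rho$ around $b$, and take successive differences. The right side becomes $H_0+K^0+\sum_XR_X$. Each $R_X$ is real and Hermitian, conserves $M_X$, and vanishes when $M_X=0$.

The Lieb-Robinson bounds of Ref. [18], applied to $(H_0+sK)/q$, give $\|R_X\|\le f(\rho)$. Here $f$ denotes functions that decay faster than any power, uniformly in $q$ and $L$. Duhamel's formula gives $\|P_XR_XP_X\|\le C(1+\rho)^2/q$. Taking a geometric mean, we get $\|P_XR_XP_X\|\le q^{-1/2}f(\rho)$.

Let $|s\rangle$ be the unexcited state with one dopant, at $s$. The transformed operator preserves the span of these states and commutes with translations. Hence

$$\sum_XR_X\sum_s|s\rangle=\nu_1\sum_s|s\rangle,\qquad\nu_1=O(q^{-1/2}).\tag{25}$$

### B. The dressed dopants repel

We claim that

$$\pm\Big(\sum_XR_X-\nu_1M\Big)\le Cq^{-1/2}K^0+Cq^{1/2}I.\tag{26}$$

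Call an operator *controlled* if its absolute square is at most a power of $\rho$ times $K^0+I$, restricted to a ball of radius $O(\rho)$. The projectors $I_r$ are controlled. So are the differences $\langle r|_X-\langle s|_X$ of one-dopant amplitudes in $X$, by summing along a path. So is $d_rd_s$: move one dopant next to the other as in the proof of (5), and use $k^0_b\ge2d_sd_{s'}$.

Now write

$$R_X=(1-P_X)R_X(1-P_X)+\tfrac12\big[(2-P_X)R_XP_X+{\rm h.c.}\big].$$

The first part has an excitation on each side. The part of the bracket with two or more dopants has controlled factors on both sides. The one-dopant part of $(2-P_X)R_XP_X$ is

$$\sum_{s\in X}T_{X,s}+\sum_{r,s\in X}d_s(2-P_X)R_X|r\rangle\big(\langle r|-\langle s|\big),$$

where

$$T_{X,s}=d_s(2-P_X)R_X\sum_{r\in X}|r\rangle\langle s| .$$

In the double sum, the excited component has an excitation on the left and a difference on the right. The unexcited component is quadratic in differences, because $\langle s|R_X|r\rangle$ is real and symmetric.

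Put $T_s=\sum_XT_{X,s}$. Equation (25) says that $T_s|s\rangle=\nu_1|s\rangle$. In a general state with an unexcited dopant at $s$, let $Q_{s,\rho}$ project on the event that the nearest other dopant or excitation is at distance $\rho$. This projector is controlled.

On its range, the terms $T_{X,s}$ with $X$ inside that distance act as they do on $|s\rangle$. By (25), their sum differs from $\nu_1$ only by a tail. The other terms form a tail as well. Thus $(T_s-\nu_1)Q_{s,\rho}$ has norm at most $f(\rho)$, and its unexcited components carry an extra factor $q^{-1/2}$.

A term $T_{X,s}$ vanishes if $X$ contains another dopant or an excitation, and otherwise leaves these untouched. So the range of $(T_s-\nu_1)Q_{s,\rho}$ is controlled too. Excited dopants contribute only $|\nu_1|I$.

Every error term therefore has controlled factors on both sides and a rapidly decaying coefficient. It also has either a factor $q^{-1/2}$ or an excitation on one side. The weighted Cauchy-Schwarz inequality gives (26).

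### C. Absence of a jump

For large $q$, Eq. (26) shows that the transformed $H$ at $\nu=\Delta'+\nu_1$ is at least $K^0/2+qI/4$. On unexcited states its expectation is at most that of $2K^0$. Take a subsequence of $L$ with $\Delta'+\nu_1\to\nu_c$.

The upper bound and the hard-disk trial state give an energy density $(\nu_c-\nu)x+o(x)$ as $x\to0$. So $x(\nu)>0$ for $\nu>\nu_c$.

For the lower bound, fix $x_1>0$ and use boxes of area at least $2/x_1$. In each box, $M-1\le\sum_{r<s}d_rd_s$, and these products are controlled. Every state with doping $x\ge x_1$ thus has energy density at least $(\nu_c-\nu)x+c(x_1)$, with $c(x_1)>0$.

The ground-state energy is nonpositive. Hence $x(\nu)<x_1$ whenever $\nu-\nu_c<c(x_1)$. Since $x_1$ is arbitrary, Theorem 2 follows. ∎

## VI. Conclusions

We have proved that the even Mott lobes of the square-lattice spin-1 Bose-Hubbard model have first-order edges when $U_2\ll t\ll U_0$ and $q\le\Lambda U_2$. The jump in density is

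$$(1+o(1))\sqrt{\frac{\Delta}{8\pi\tau}\,\ln\frac\tau\Delta}\,.$$

At leading order it depends on the QZE only through the on-site binding energy $\Delta$. It survives for all negative $q$, where $\Delta\to nU_2/2$ as $q\to-\infty$. At $U_0=\infty$ it disappears for $q\ge C_n\tau$. The change of order seen numerically in Ref. [6] thus occurs in the infinite system. The narrowness of the first-order window found there is not general, since in our regime the window contains any prescribed half-line $q/U_2\le\Lambda$.

The smallness conditions are not explicit, so the theorems do not decide the sodium ratio $U_2/U_0=0.036$ or the tip of the lobe. We have not proved that the doped phase is superfluid. Continuity at large $q$, and the exact start of the jump on the plateau, are proved only for $U_0=\infty$. The order of the transition between the ranges of the two theorems remains open.
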